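\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\NE{\overline{NE}}
\def\sO{\mathcal{O}}
\def\sE{\mathcal{E}}
\def\sF{\mathcal{F}}
\def\sL{\mathcal{L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}

\title[Semi-stable MMP for threefolds]{An elementary proof of the minimal model program for semi-stable threefolds in mixed characteristic}
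\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takamatsu and Yoshikawa established the minimal model program for strictly semi-stable families of surfaces over an excellent Dedekind scheme, in all residue characteristics.
We give a proof that needs only the theory of surfaces and standard commutative algebra.
The flip of a curve is obtained from a rigid vector bundle on the complement of the curve, which splits because it splits on the closed fiber.
We use no big Cohen--Macaulay algebras, no alterations, and no resolution of threefolds.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{minimal model program} (MMP) simplifies a variety by a sequence of divisorial contractions and flips.
Applied to a family of surfaces over a Dedekind scheme, it yields integral models that are well suited to the study of reduction.
For semi-stable families, it was established by Kawamata \cite{Kaw94}, \cite{Kaw99} away from the residue characteristics $2$ and $3$.
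The general theory of arithmetic threefolds in \cite{BMP} also excludes the small primes.
Takamatsu and Yoshikawa \cite{TY} removed the restriction from Kawamata's theorem.
In this paper, we give an elementary proof of their result.

\begin{thm}\label{thm:main}\textup{(\cite[Theorem 1.1]{TY}, Theorem \ref{thm:main'})}
Suppose that $X$ is strictly semi-stable of relative dimension two over an excellent Dedekind scheme $V$, and is projective over a quasi-projective $V$-scheme $B$.
Then a $K_{X/V}$-MMP over $B$ can be run with any choice of extremal rays, and it ends with a minimal model or a Mori fiber space.
Every birational model $Y$ of $X$ that occurs satisfies Assumption \ref{assump:global}.
In particular, $Y$ is Cohen--Macaulay, and the irreducible components of its closed fibers are geometrically normal.
\end{thm}

\noindent
The difficulty is the existence of flips.
Kawamata classifies the singularities by means of general index one covers, which is where the characteristic enters, and then argues by induction on the index.
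The proof in \cite{TY} follows the strategy of Hacon and Witaszek \cite{HW22}, \cite{HW23}.
It first constructs certain pl-flips through a theory of global $T$-regularity, which rests on Bhatt's theorem on absolute integral closures \cite{Bha} and on alterations \cite{dJ}.
The remaining flips come from an auxiliary MMP for dlt pairs, which requires resolution of arithmetic threefolds \cite{CP} and Keel's theorem in mixed characteristic \cite{Wit}.
Koll\'ar \cite{Kol21} later recast this kind of auxiliary MMP, again starting from a log resolution.

We replace these tools by the following criterion, whose proof takes about two pages.

\begin{thm}\label{thm:criterion}\textup{(Theorem \ref{thm:criterion'})}
Let $R$ be a three-dimensional complete normal Cohen--Macaulay local ring with algebraically closed residue field.
Let $f\colon X\to\Spec R$ be a flipping contraction of an irreducible curve $C$, where $X$ is $\Q$-factorial with isolated singularities, and put $U:=X\setminus C$.
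Assume the following.
\begin{itemize}
\item[(a)] For $m\geq1$, the sheaf $\sO_X(-mK_X)$ is Cohen--Macaulay and has no $H^1$.
\item[(b)] There is a non-zero non-unit $t\in R$ such that every vector bundle on $U\cap\{t=0\}$ is a direct sum of line bundles.
\end{itemize}
Then the flip of $f$ exists.
\end{thm}

\noindent
To prove it, we take a line bundle $M$ on $U$ with $H^1(U,M)\neq0$ and $H^1(U,M^{-1})=0$.
The universal extension $0\to M\to\sE\to\sO_U^{\oplus n}\to0$ is rigid, so (b) forces $\sE$ to be a sum of line bundles.
An extremal choice of $M$ gives $n=1$.
The two summands then provide two divisors that meet exactly along $C$, and the pencil spanned by suitable multiples of them defines the flip.

In the semi-stable case, (b) holds essentially because reflexive modules on a cyclic quotient singularity are sums of modules of rank one.
The necessary information on singularities comes from counting the common zeros of two anticanonical sections on the two fibers (Proposition \ref{prop:normal form}).
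This count does not see the characteristic.
It also shows that Kawamata's additional hypothesis, that all $\sO_X(mK_X)$ are Cohen--Macaulay, is automatic.
The remaining parts of the MMP are proved by restriction to the fibers.

\begin{rmk}
The closest constructions of flips that we know are those of Mori \cite{Mor} and of Hacking, Tevelev and Urz\'ua \cite{HTU}, over $\C$.
They reach two divisors meeting along $C$ by a division algorithm in explicit coordinates, and the idea of looking for such divisors is taken from there.
Universal extensions are a standard source of rigid modules (cf.\,\cite{AV}, \cite{VdB}).
The class of schemes, the normal form, and the method for the cone and contraction theorems are Kawamata's \cite{Kaw94}; so is the reduction to an irreducible curve \cite[8.4]{Kaw88}.
As far as we know, Theorem \ref{thm:criterion} and the proof of the normal form given here are new.
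Our method is specific to semi-stable families.
We neither use nor reprove the results on general dlt pairs in \cite[Theorems 1.2 and 1.3]{TY}.
\end{rmk}

\section{Preliminaries}

\subsection{Notations}
We begin by fixing conventions.
\begin{itemize}
\item Our terminology is that of \cite{KM98} and \cite{Kol13}.
Schemes are excellent and have dualizing complexes.
Normal schemes need not be connected.
\item Discrepancies are defined by means of all normal birational models.
A pair with reduced boundary is \emph{dlt} if every divisor whose center lies outside the simple normal crossing (snc) locus has discrepancy $>-1$.
\item An integral flat quasi-projective scheme of relative dimension two over a Dedekind scheme $V$ is \emph{strictly semi-stable} if its generic fiber is smooth and, near each point over a closed point $s\in V$, it is \'etale over $\sO_{V,s}[x_0,x_1,x_2]/(x_0\cdots x_i-\varpi)$, where $i\leq2$ and $\varpi$ is a uniformizer.
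\item A \emph{small modification} is a projective birational morphism of normal schemes with no exceptional divisor.
A \emph{flipping contraction} is a small modification $f\colon X\to Z$, not an isomorphism, such that $-K_X$ is $f$-ample.
We put no condition on $\rho(X/Z)$.
Its flip exists if and only if $\bigoplus_{m\geq0}\sO_Z(mK_Z)$ is finitely generated, which can be tested on completed local rings.
\item We regard a $\Z/r$-grading of a ring $R$ as an action of $\mu_r$, and write $R^{\mu_r}$ for the part of degree zero.
The characteristic may divide $r$.
\end{itemize}

We use the following general results.
\begin{itemize}
\item[(G1)] Let $X\to Z\leftarrow X'$ be projective birational morphisms of normal schemes.
Suppose that $-(K_X+\Delta)$ and $K_{X'}+\Delta'$ are ample over $Z$, and that $\Delta$ and $\Delta'$ have the same pushforward.
Then $a(E,X,\Delta)\leq a(E,X',\Delta')$ for every divisor $E$.
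If equality holds, both morphisms are isomorphisms over the generic point of the center of $E$ on $Z$.
In particular, if $(X,\Delta)$ is dlt and $\Delta'$ is its birational transform, then $(X',\Delta')$ is dlt.
This is \cite[Lemma 3.38]{KM98}, a consequence of the negativity lemma (see \cite[Section 2]{BMP} for the latter on excellent schemes).
\item[(G2)] Let $Y$ be proper over a local ring, with fibers of dimension at most one and $H^1(Y,\sO_Y)=0$.
Then nef line bundles on $Y$ are globally generated, and numerically trivial ones are trivial \cite[Theorem 12.1]{Lip}.
\item[(G3)] If $R$ is a complete normal local domain of dimension three and $t$ is a non-unit, then the punctured spectrum of $R/t$ is connected \cite[XIII, 2.1]{SGA2}.
\end{itemize}

\subsection{Surfaces}
In this subsection, we list what we need about surfaces.
They are quasi-projective over an algebraically closed field $k$, or projective over a complete local $k$-algebra with residue field $k$.
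The \emph{determinant} of a chain of curves is that of the negative of its intersection matrix; it is $1$ for the empty chain.
For (S1) and (S2), see \cite{Art}, \cite[Sections 2.2, 3.3 and 10.1]{Kol13} and \cite[Section 2]{LN}.

\begin{itemize}
\item[(S1)] Klt singularities are rational.
Rational singularities are $\Q$-factorial, and the exceptional curves of any resolution form an snc tree of smooth rational curves.
The graph of the minimal resolution of a klt singularity is a chain, or consists of a central vertex and three chains with determinants $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.
The reduced boundary of a plt pair is regular; this last fact holds on every excellent surface.
\item[(S2)] If the graph is a chain with determinant $n\geq1$, we call the point \emph{cyclic of order $n$}.
The completed local ring is then $k[[x,y]]^{\mu_n}$, where $\deg x$ and $\deg y$ are units of $\Z/n$, and $K+\{xy=0\}\sim0$.
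If $(S,\Gamma)$ is plt and $\Gamma$ is reduced, then every point of $\Gamma$ is cyclic and we can take $\Gamma=\{x=0\}$.
\item[(S3)] Let $g\colon S\to T$ be projective and let $(S,\Delta)$ be klt.
If $\dim g(S)\geq1$ and $D$ is a Weil divisor with $D-(K_S+\Delta)$ $g$-ample, then $R^ig_*\sO_S(D)=0$ for $i>0$.
A $g$-nef Cartier divisor $L$ with $L-(K_S+\Delta)$ $g$-ample is $g$-semiample \cite[Theorems 3.3 and 4.2]{Tan}.
\item[(S4)] If $(S,\Delta)$ is dlt and projective over $k$, and $-(K_S+\Delta)$ is ample, then $H^1(S,\sO_S)=0$ \cite[Lemma 2.2]{Kaw94} and $\lfloor\Delta\rfloor$ is connected or empty \cite[Theorem 5.2]{Tan}.
\item[(S5)] If $(S,\Delta)$ is dlt and projective over $T$, and $H$ is an ample $\Q$-divisor, then $\NE(S/T)$ is generated by its part where $K_S+\Delta+H\geq0$ and finitely many curves \cite[Theorem 2.14]{Tan}.
If $S$ is smooth and $\Delta=0$, we can take curves $C$ with $-K_S\cdot C\leq3$, by the classification of extremal rays on smooth surfaces.
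\end{itemize}

\subsection{Admissible threefolds}
Let $\Lambda$ be a complete discrete valuation ring with uniformizer $t$ and algebraically closed residue field $k$.
We write $X_0$ for the closed fiber of a $\Lambda$-scheme $X$.
A \emph{germ} is the spectrum of a three-dimensional complete normal local flat $\Lambda$-algebra with residue field $k$.
A \emph{threefold} is a normal flat $\Lambda$-scheme that is either quasi-projective of relative dimension two, or projective and birational over a germ.

\begin{defn}
A threefold $X$ is \emph{good} if its generic fiber is regular, $X_0$ is reduced and $(S_2)$, and the irreducible components of $X_0$ are normal.
It is \emph{admissible} if moreover these components are $\Q$-Cartier and $(X,X_0)$ is dlt.
For a component $S$, we write $\Gamma_S$ for its reduced intersection with the other components.
A \emph{triple point} is a point on at least three components.
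\end{defn}

Good threefolds are Cohen--Macaulay.

\begin{lem}\label{lem:basic}
Let $X$ be admissible and let $S$ be a component of $X_0$.
\begin{enumerate}
\item $(X,X_0)$ is snc outside finitely many closed points of $X_0$, none of which is a triple point.
\item $K_X|_S\sim_\Q K_S+\Gamma_S$, and $(S,\Gamma_S)$ is dlt, and plt away from the triple points.
\item Two components of $X_0$ meet in a disjoint union of regular curves, which we call \emph{double curves}.
\end{enumerate}
\end{lem}

\begin{proof}
The components are $\Q$-Cartier, so two of them meet in pure codimension two.
At a generic point of the intersection, the pair is not plt by (S1), hence is snc.
At the other points of codimension one of $X_0$, the Cartier divisor $X_0$ is regular.
Thus the non-snc locus is finite, and adjunction gives $K_S+\Gamma_S$.
For each divisor over $S$ centered at a point, there is a divisor over $X$ with the same center and discrepancy (easy adjunction, see the proof of \cite[Lemma 4.8]{Kol13}).
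Hence $(S,\Gamma_S)$ is plt at the non-snc points.
There $\Gamma_S$ is regular, and the remaining assertions follow.
\end{proof}

If $X\to Z$ is a small modification and $X$ is admissible, then so is its base change to the completed local ring at a closed point of $Z_0$.
Indeed, this base change is regular and preserves the completed local rings at closed points, hence the discrepancies of the divisors centered at them.

\subsection{Small modifications}
Let $Y\to Z$ be a small modification of a three-dimensional local scheme, and let $U$ be the punctured spectrum, viewed also as an open subset of $Y$.
A reflexive sheaf $\sF$ on $Y$ has depth at least two along $Y\setminus U$, so
\begin{equation}\label{eq:inject}
H^1(Y,\sF)\subset H^1(U,\sF).
\end{equation}
If $Z$ is Cohen--Macaulay, it follows that $H^1(Y,\sO_Y)=0$.
Also, $H^1(Y,-)$ is right exact on coherent sheaves, since the fibers have dimension at most one.

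\begin{lem}\label{lem:small}
Let $f\colon Y\to Z$ be a small modification of a good threefold.
If the components of $Y_0$ are regular in codimension one, for example if $(Y,Y_0)$ is dlt, then $Y$ is good.
\end{lem}

\begin{proof}
We localize $Z$ at a closed point of $Z_0$.
The fiber $Y_0$ is $(S_1)$ and generically reduced, hence reduced.
Let $W$ be $Y_0$ or one of its components, and let $\sO'$ be the $(S_2)$-hull of $\sO_W$.
Since $f(W)$ is $(S_2)$, we have
\[
H^0(W,\sO')\subset H^0(W\cap U,\sO_W)=H^0(\sO_{f(W)})\subset H^0(W,\sO_W).
\]
As $H^1(W,\sO_W)=0$, the finite length sheaf $\sO'/\sO_W$ has no sections and is zero.
Thus $W$ is $(S_2)$.
The dlt case is covered by (S1), applied at the points of codimension two of $Y$.
\end{proof}

\begin{lem}\label{lem:algebraize}
Let $Y$ be separated and of finite type over a complete local ring $A$, with one-dimensional closed fiber.
Let $P$ be a closed point of this fiber and put $R:=\widehat\sO_{Y,P}$.
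\begin{enumerate}
\item A closed subscheme $G\subset\Spec R$ containing no branch of the closed fiber is the pullback of a closed subscheme of $Y$ that meets the closed fiber at most in $P$.
\item If $R$ is normal with regular punctured spectrum, then each class in $\Cl(R)$ contains an effective divisor $G$ as in \textup{(1)}.
In particular, $R$ is $\Q$-factorial if and only if $\sO_{Y,P}$ is.
\end{enumerate}
\end{lem}

\begin{proof}
The closed fiber of $G$ has finite length, so $G$ is finite over $A$ by completeness.
Thus $G\to Y$ is finite, and it is a closed immersion by Nakayama's lemma.
This gives (1).
A divisor class is a line bundle on the quasi-affine punctured spectrum, so it has a section that is non-zero at the generic point of each branch.
This gives (2).
\end{proof}

\section{Existence of flips from split vector bundles}\label{section:criterion}

In this section, we prove Theorem \ref{thm:criterion}.
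We work in the following setting.

\begin{assump}\label{assump:germ}
$R$ is a three-dimensional complete normal Cohen--Macaulay local ring with algebraically closed residue field.
The morphism $f\colon X\to Z=\Spec R$ is a flipping contraction whose exceptional locus is an irreducible curve $C$, and $X$ is regular outside finitely many closed points.
\end{assump}

We put $U:=X\setminus C$ and $\omega:=\sO_U(K_X)$.
We have $H^1(U,\sO_U)=0$, hence $H^1(X,\sO_X)=0$ and $C\simeq\P^1$.
Every non-empty closed subset of $X$ meets $C$.

\begin{lem}\label{lem:pencil}\textup{(cf.\,\cite{Mor})}
If there are effective $\Q$-Cartier divisors $G_0$ and $G_1$ on $X$ with $\Supp G_0\cap\Supp G_1=C$, then the flip of $f$ exists.
\end{lem}

\begin{proof}
Restrict $G_0$ to the normalization of a component of $G_1$ containing $C$.
The result is a non-zero effective exceptional divisor on a surface, so it has negative self-intersection.
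Hence $G_0\cdot C<0$, and likewise $G_1\cdot C<0$.
By (G2), suitable positive multiples of $G_0$ and $G_1$ are both linearly equivalent to $mK_X$ for some $m>0$.
They define a morphism $U\to\P^1_Z$ over $Z$.
Let $X^+$ be the normalization of the closure of its image.
Then $X^+\to Z$ is an isomorphism over $U$ and has fibers of dimension at most one, so it is small.
The ample sheaf $\sO(1)$ agrees with $\omega^m$ on $U$, so it is $\sO_{X^+}(mK_{X^+})$.
\end{proof}

By local duality, $H^1(U,\sF)$ has finite length for every vector bundle $\sF$ on $U$.
It vanishes if and only if the module $H^0(U,\sF)$ is Cohen--Macaulay.
Since canonical duality preserves this property, a line bundle $M$ satisfies
\begin{equation}\label{eq:duality}
H^1(U,M)=0\iff H^1(U,\omega\otimes M^{-1})=0.
\end{equation}

\begin{lem}\label{lem:rigid}
Assume \textup{(b)} of Theorem \ref{thm:criterion}.
Let $M$ be a line bundle on $U$ with $H^1(U,M^{-1})=0$, and let
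\begin{equation}\label{eq:extension}
0\to M\to\sE\to\sO_U^{\oplus n}\to0
\end{equation}
be the extension given by generators $\xi_1,\ldots,\xi_n$ of the $R$-module $H^1(U,M)$.
Then $\sE=M_0\oplus\cdots\oplus M_n$ for line bundles $M_i$ with $H^1(U,M_i\otimes M^{-1})=0$.
\end{lem}

\begin{proof}
The connecting map $R^n\to H^1(U,M)$ is surjective, so $H^1(U,\sE)=0$.
Tensoring \eqref{eq:extension} with $M^{-1}$ gives $H^1(U,\sE\otimes M^{-1})=0$.
Now the sequence
\[
0\to\sE^{\oplus n}\to\sE\otimes\sE^\vee\to\sE\otimes M^{-1}\to0
\]
shows that $H^1(U,\sE\otimes\sE^\vee)=0$.
Hence $\End(\sE)/t=\End(\sE|_{t=0})$.
By (b), the right hand side contains $n+1$ orthogonal idempotents of rank one.
They lift to orthogonal idempotents of $\End(\sE)$, because this ring is finite over $R$ and therefore $t$-adically complete.
\end{proof}

\begin{thm}\label{thm:criterion'}\textup{(Theorem \ref{thm:criterion})}
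Under Assumption \ref{assump:germ}, suppose that $X$ is $\Q$-factorial and that \textup{(a)} and \textup{(b)} of Theorem \ref{thm:criterion} hold.
Then the flip of $f$ exists.
\end{thm}

\begin{proof}
A line bundle $M$ on $U$ is a Weil divisor class on $X$, and we put $\deg M:=M\cdot C$.
These degrees have bounded denominators, because they can be computed as intersection numbers of Weil divisors on one normal surface, the normalization of a prime divisor through $C$.
Furthermore,
\begin{equation}\label{eq:bound}
H^1(U,M^{-1})=0\ \Longrightarrow\ \deg M\leq1.
\end{equation}
Indeed, let $\sL$ be the reflexive extension of $M^{-1}$ to $X$, and let $\sL_C$ be $\sL|_C$ modulo torsion.
By \eqref{eq:inject}, we have $H^1(X,\sL)=0$, so $H^1(C,\sL_C)=0$ and $\deg\sL_C\geq-1$.
For divisible $j$, the non-zero map $\sL_C^{\otimes j}\to\sL^{[j]}|_C$ gives $\deg\sL_C\leq-\deg M$.

Let $A$ be the two-dimensional regular local ring of $X$ at the generic point of $C$, and let $U_C$ be its punctured spectrum.
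Let $N(M)$ be the $A$-submodule of $H^1(U_C,M)$ generated by the image of $H^1(U,M)$.
It has finite length.
We consider the set
\[
\mathcal P:=\{M\mid H^1(U,M^{-1})=0\text{ and }N(M)\neq0\}.
\]

\emph{Step 1: $\mathcal P$ is not empty.}
We have $H^1(U,\omega)=0$ by \eqref{eq:duality}, and $H^1(U,\omega^j)\neq0$ for $j\gg0$ by \eqref{eq:bound}.
Take $m\geq1$ with $H^1(U,\omega^m)=0$ and $H^1(U,\omega^{m+1})\neq0$.
Then $H^1(U,\omega^{-m})\neq0$ by \eqref{eq:duality}.
By the vanishing in (a), this group injects into $H^2_C(X,\sO_X(-mK_X))$.
The latter injects into its generic stalk $H^1(U_C,\omega^{-m})$, since $H^2_P(\sO_X(-mK_X))=0$ at closed points $P$ by (a).
Thus $\omega^{-m}\in\mathcal P$.

Among the elements of $\mathcal P$ for which $N(M)$ has the least length, we choose $M$ of the largest degree.
This is possible by \eqref{eq:bound}.
We apply Lemma \ref{lem:rigid} to a minimal system of generators $\xi_1,\ldots,\xi_n$.
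Let $a_{ij}\in H^0(U,M_i^{-1})$ be the entries of the map $\bigoplus_iM_i\to\sO_U^{\oplus n}$.

\emph{Step 2: $n=1$.}
Put $M_i':=M\otimes M_i^{-1}$.
The dual of \eqref{eq:extension}, tensored with $M$, is
\[
0\to M^{\oplus n}\xrightarrow{(a_{ij})}\bigoplus_iM_i'\to\sO_U\to0.
\]
Since $H^1(U,\sO_U)=0$, we get $N(M_i')=\sum_ja_{ij}N(M)$.
The kernel of $H^1(U_C,M)^{\oplus n}\to\bigoplus_iH^1(U_C,M_i')$ is generated over $A$ by the single element $(\xi_1,\ldots,\xi_n)$, which lies in $N(M)^{\oplus n}$.

Suppose that $n\geq2$.
Then $N(M)^{\oplus n}$ is not cyclic, so $N(M_i')\neq0$ for some $i$, and $M_i'\in\mathcal P$ by Lemma \ref{lem:rigid}.
If all $a_{ij}$ with this $i$ vanished along $C$, then $N(M_i')$ would be shorter than $N(M)$ by Nakayama's lemma.
Hence some $a_{ij}$ does not vanish along $C$, and the two lengths are equal.
By the choice of $M$, we have $\deg M_i'\leq\deg M$, that is, $\deg M_i^{-1}\leq0$.
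The divisor of $a_{ij}$ is therefore disjoint from $C$, hence empty.
So $\sE$ has a section whose image in $R^n$ has $j$-th entry $1$.
This is a relation among $\xi_1,\ldots,\xi_n$ that contradicts minimality.

\emph{Step 3: conclusion.}
We now have a surjection $(a_{01},a_{11})\colon M_0\oplus M_1\to\sO_U$.
It does not split over $U_C$, because $N(M)\neq0$.
Hence both sections vanish along $C$.
Neither is identically zero, since otherwise the other would be an isomorphism and split the surjection.
Their divisors meet exactly in $C$, and Lemma \ref{lem:pencil} applies.
\end{proof}

\section{Singularities of admissible threefolds}

In this section, we establish the local properties that allow us to apply Theorem \ref{thm:criterion} to admissible threefolds.

\subsection{Normal form}

\begin{defn}
A \emph{standard ring with equation $g$} is a ring $R=\widetilde R^{\mu_r}$, where
\[
\widetilde R=\Lambda[[u,v,z]]/(uv-g),\qquad \deg(u,v,z)=(a,-a,1),\qquad a\in(\Z/r)^\times,
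\]
and $g$ is a non-zero non-unit of $\Lambda[[z^r]]$.
We require that the punctured spectrum of $R$ is regular and that $\Spec\widetilde R$ is a $\mu_r$-torsor over it.
\end{defn}

Over $\C$, the next result belongs to the theory of T-singularities (\cite[5.9]{LW}, \cite[3.10]{KSB}), and the integrality of $K^2$ used in Step 1 is a familiar constraint there.
The lengths $\ell(m)$ in Step 3 are studied over $\C$ by means of the Riemann--Roch theorem in \cite{PS}.

\begin{prop}\label{prop:normal form}\textup{(cf.\,\cite[Theorem 4.1]{Kaw94})}
Let $X$ be admissible and let $P\in X_0$ be a closed point.
\begin{enumerate}
\item If $X_0$ is normal at $P$, then $P$ is a Du Val point or a cyclic point of $X_0$.
In the cyclic case, the order is divisible by $r^2$, where $r$ is the Cartier index of $K_{X_0}$ at $P$.
\item If $P$ is a cyclic point of $X_0$ or lies on exactly two components, then $\widehat\sO_{X,P}$ is a standard ring.
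\item For $m\in\Z$, the sheaf $\sO_X(mK_X)$ is Cohen--Macaulay, and it surjects onto $\sO_S(m(K_S+\Gamma_S))$ for each component $S$.
\end{enumerate}
\end{prop}

\begin{proof}
At triple points and Du Val points, $X$ is Gorenstein and (3) is clear.
So we assume that $P$ is not a triple point.
Let $U$ be the punctured spectrum of $R:=\widehat\sO_{X,P}$.
The line bundle $\omega:=\sO_U(K_X)$ is torsion.
We put
\[
R_m:=H^0(U,\omega^{-m}),\qquad \overline R_m:=H^0(U_0,\omega^{-m}).
\]
By prime avoidance, there are $s,s'\in R_1$ with no common zero on $U_0$.
Their zero scheme $\Sigma\subset U$ is finite over the field $\Lambda[1/t]$.
Let $d$ be its degree.

\emph{Step 1: a normal point that is not cyclic is Du Val.}
Let $D$ and $D'$ be the divisors of $s$ and $s'$ on $\Spec R/t$.
If $\omega^j$ is trivial, then $R/(s^j,s'^j)$ is free of rank $j^2d$ over $\Lambda$, since $R$ is Cohen--Macaulay.
Hence $D\cdot D'=d$ is an integer.

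Let $\pi$ be the minimal resolution of $\Spec R/t$, with exceptional divisor $E=\sum E_i$.
Write $K+E=\pi^*K+\Theta$, where $\Theta=\sum\alpha_iE_i$ and $0<\alpha_i\leq1$.
The number $\Theta\cdot E_i$ is the valence of $E_i$ minus two.
The exceptional parts $F$ and $F'$ of $\pi^*D$ and $\pi^*D'$ differ from $\Theta$ by integral divisors.
Since $D\cdot D'\equiv-F\cdot F'\bmod\Z$, we obtain $\Theta^2\in\Z$.

Let $E_0$ be the central curve.
Let $E_1,E_2,E_3$ be the outer ends of the three chains, let $n_i$ be the determinant of the $i$-th chain, and let $c_i$ be its determinant after $E_i$ is removed.
Solving the linear equations along a chain gives $n_i\alpha_i=\alpha_0+c_i$.
Thus
\[
-\Theta^2=\alpha_1+\alpha_2+\alpha_3-\alpha_0=\chi\alpha_0+\sum_{i=1}^3\frac{c_i}{n_i},
\qquad\chi:=\sum_{i=1}^3\frac1{n_i}-1.
\]
In the four cases of (S1), we have $\chi=1/n,1/6,1/12,1/30$, and $c_i=1$ if $n_i=2$.
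In each case, both $1$ and $\sum c_i/n_i$ are integral multiples of $\chi$.
So $\alpha_0$ is an integer, that is, $\alpha_0=1$.
On a minimal resolution, one discrepancy vanishes only if all do, so $P$ is Du Val.

\emph{Step 2: the index one cover of $X_0$.}
From now on, $P$ is as in (2).
We find $r$ and a trivialization of $\omega^r|_{U_0}$ such that
\begin{equation}\label{eq:cover}
\overline R:=\bigoplus_{m\in\Z/r}\overline R_m\simeq k[[u,v,z]]/(h),\qquad\deg(u,v,z)=(a,b,1),
\end{equation}
where $a,b\in(\Z/r)^\times$ and $h$ is homogeneous and equal to $uv-z^e$ or $uv$.

Suppose that $R/t=k[[x,y]]^{\mu_n}$.
By (S2), $\overline R_m$ is the part of $k[[x,y]]$ of degree $m\deg(xy)$, and the index $r$ is the order of $\deg(xy)$.
We take $e=n/r$ and $(u,v,z)=(x^e,y^e,xy)$.

Suppose that there are two components.
By (S2), they are $k[[u,z]]^{\mu_r}$ and $k[[v,z']]^{\mu_{r'}}$, where $\deg z=\deg z'=1$ and the double curve $\Gamma$ is $\{u=0\}$, respectively $\{v=0\}$.
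Let $D$ be the union of $\{z=0\}$ and $\{z'=0\}$.
On each component, $\omega(D)$ has a generator, and its residue generates $\omega_\Gamma(P)$.
Units on $\Gamma$ lift to either component, so $\omega(D)$ is trivial on $U_0$.
As $\omega$ is torsion, $jD$ is the divisor of a function on $U_0$ for some $j>0$.
Its order on $\Gamma$ is both $j/r$ and $j/r'$, so $r=r'$.

For a unit $\varepsilon\in k[[z^r]]$ and an integer $a$ representing $\deg u$, the rule $u^iz^j\mapsto\varepsilon^{(ai+j)/r}u^iz^j$ is an automorphism of $k[[u,z]]^{\mu_r}$ preserving the coordinate curves.
So we may assume that $z^r=z'^r$ on $\Gamma$.
Then $\overline R_m=H^0(U_0,\sO(mD))$ consists of the pairs $(\phi/z^m,\phi'/z'^m)$, where $\phi(u,z)$ and $\phi'(v,z')$ have degree $m$ and $\phi(0,z)=\phi'(0,z)$.
This is \eqref{eq:cover} with $h=uv$.

\emph{Step 3: $a+b=0$ and $R_m/tR_m=\overline R_m$.}
Let $\ell(m)$ be the length of the cokernel of $R_m/tR_m\hookrightarrow\overline R_m$.
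It is finite and periodic in $m$, and $\ell(0)=0$.
Consider the Koszul complex of $(s,s')$,
\[
R_{m-2}\to R_{m-1}^{\oplus2}\to R_m.
\]
Its terms are flat over $\Lambda$, and its homology is finite over $\Lambda$.
After inverting $t$, it resolves $\omega^{-m}|_\Sigma$.
Its reduction modulo $t$ therefore has Euler characteristic $d$, for every $m$.
We compare this reduction with the Koszul complex of $(s,s')$ on the Cohen--Macaulay ring $\overline R$, and obtain
\begin{equation}\label{eq:count}
\theta(m):=\dim_k\bigl(\overline R/(s,s')\bigr)_m=d+\ell(m)-2\ell(m-1)+\ell(m-2).
\end{equation}
In particular, the bounded function $\ell$ has period $r$, because its second difference does.

Let $I$ be the augmentation ideal of $\Z[\tau]/(\tau^r-1)$.
We regard $\theta$ and $\ell$ as the elements $\sum\theta(m)\tau^m$ and $\sum\ell(m)\tau^m$ of this ring.
We compute the graded Euler characteristic of $\mathrm{Tor}^{k[[u,v,z]]}(\overline R/(s,s'),k)$ from the Koszul resolution of each argument:
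\[
(1-\tau)^2(1-\tau^{a+b})=(1-\tau)(1-\tau^a)(1-\tau^b)\,\theta .
\]
By \eqref{eq:count}, we have $(1-\tau)\theta=(1-\tau)^3\ell$.
For $c\in(\Z/r)^\times$, multiplication by $1-\tau^c$ is injective on $I$.
Hence
\[
1-\tau^{a+b}=(1-\tau)(1-\tau^a)(1-\tau^b)\,\ell .
\]
The right hand side lies in $I^2$, and $c\mapsto1-\tau^c$ is an isomorphism $\Z/r\to I/I^2$.
Thus $a+b=0$.
It follows that $(1-\tau)\ell=0$, so $\ell$ is constant, and $\ell=0$.

This proves (3), in view of Step 2.
If $h=uv-z^e$, then $e\equiv a+b\equiv0\bmod r$, so $r^2$ divides $n=re$.
This completes (1).

\emph{Step 4: the equation.}
By Step 3, the trivialization of $\omega^r|_{U_0}$ lifts to a section of $\omega^r$.
The lift has no zero, because a non-zero divisor on $U$ meets $U_0$.
Then $\widetilde R:=\bigoplus_{m\in\Z/r}R_m$ defines a $\mu_r$-torsor over $U$, and it is a flat graded deformation of $\overline R$.
So it is defined in $\Lambda[[u,v,z]]$ by one equation of degree zero,
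\[
uv-g+t^i(\phi u+\psi v),\qquad g\in\Lambda[[z^r]],\quad i\geq1.
\]
The homogeneous coordinates $u+t^i\psi$ and $v+t^i\phi$ give an equation of the same form with $2i$ in place of $i$.
Passing to the limit proves (2).
\end{proof}

\subsection{$\Q$-factorialization}

\begin{lem}\label{lem:factorial}\textup{(cf.\,\cite[2.2.7]{Kol91})}
Let $X$ be a small modification of a germ.
Suppose that the completed local ring at each closed point of $X$ is regular or standard.
Then there is a small modification $Y\to X$ such that $Y$ is $\Q$-factorial.
\end{lem}

\begin{proof}
Let $R$ be a standard ring with equation $g$.
We first show that $R$ is $\Q$-factorial if $g$ is prime in $A:=\Lambda[[z^r]]$.
The ring $R$ is the completion at the origin of
\[
W:=\Spec\bigl(\Lambda[[z]][u,v]/(uv-g)\bigr)^{\mu_r},
\]
which is of finite type over $A$ with one-dimensional fibers.
The open subset $\{u^r\neq0\}$ has the spectrum of the factorial ring $\Lambda[[z]][u^{\pm1}]$ as a finite cover.
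Taking norms, we see that its class group is torsion.
The principal divisor $\{u^r=0\}$ has irreducible support, since it maps to the irreducible curve $\Spec A/g$ with irreducible one-dimensional fibers.
Thus $\Cl(W)$ is torsion, and Lemma \ref{lem:algebraize} (2) applies.

Next, suppose that $g=g_1g_2$ with non-units $g_i\in A$.
The blow-up of the homogeneous ideal $(u,g_1)\subset\widetilde R$ has two charts,
\[
\{u=u'g_1,\ u'v=g_2\}\qquad\text{and}\qquad\{v=v'g_2,\ uv'=g_1\}.
\]
The ideal is divisorial.
Over the regular punctured spectrum of $R$, it descends along the torsor, and so it is invertible.
Therefore the quotient of the blow-up by $\mu_r$ is a small modification of $\Spec R$.
At the two origins, its completed local rings are standard with equations $g_2$ and $g_1$.
At the other closed points, it is regular, because the blow-up is regular and the action is free.

This modification is $\Proj\bigoplus_{m\geq0}R(mG)$ for some divisor $G$.
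If $R=\widehat\sO_{X,P}$, then by Lemma \ref{lem:algebraize} we may assume that $G$ comes from a divisor on $X$ meeting the closed fiber only at $P$.
Hence the modification is induced by a small modification of $X$ that is an isomorphism outside $P$.
We conclude by induction on the number of prime factors of the equations at the finitely many singular points.
\end{proof}

\subsection{The image of a flipping curve}

The following lemma is known for extremal neighborhoods over $\C$ (see \cite[Section 2]{HTU} and the references there).

\begin{lem}\label{lem:chain}
Let $S\to T$ be a projective birational morphism from a klt surface to a complete local rational surface singularity.
Let $C$ be an exceptional curve with $K_S\cdot C<0$.
\begin{enumerate}
\item Every Du Val point of $S$ on $C$ is cyclic.
\item If $C$ is the only exceptional curve and the singular points of $S$ are as in Proposition \ref{prop:normal form} \textup{(1)}, then $T$ is cyclic.
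\end{enumerate}
\end{lem}

\begin{proof}
The strict transform $\widetilde C$ on the minimal resolution of $S$ is a $(-1)$-curve.
On any resolution of $T$, a $(-1)$-curve has at most two neighbors by (S1), and two $(-1)$-curves are disjoint by negative definiteness.
So $C$ contains at most two singular points of $S$, and $\widetilde C$ has one neighbor over each.

If $P\in C$ is Du Val, we contract $\widetilde C$.
Its neighbor over $P$ becomes a $(-1)$-curve.
This curve has at most one further neighbor over $P$, since otherwise its contraction would produce two intersecting $(-1)$-curves.
Continuing, we see that the curves over $P$ form a chain and can all be contracted in turn.
This proves (1).
It also proves (2), unless $C$ contains two points $P_1$ and $P_2$ of indices $r_1,r_2\geq2$.

In that case, it suffices to show that the neighbor $E_i$ of $\widetilde C$ over $P_i$ is an end of its chain.
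Let $n_i\geq r_i^2$ be the order of $P_i$, and let $p_i$ and $q_i$ be the determinants of the subchains on the two sides of $E_i$.
The log discrepancy of $E_i$ is $\alpha_i=(p_i+q_i)/n_i$.
It lies in $\frac1{r_i}\Z$ and is less than $1$.
We have $\delta:=-K_S\cdot C=\alpha_1+\alpha_2-1\geq1/(r_1r_2)$, and
\[
0>C^2=-1+\sum_{i=1}^2\frac{p_iq_i}{n_i}=\delta+\sum_{i=1}^2\frac{p_iq_i-p_i-q_i}{n_i}.
\]
Suppose that $E_1$ is not an end, so that $p_1,q_1\geq2$.
In the last sum, the first numerator is then at least $p_1+q_1-4\geq0$, and the second is at least $-1$.
This gives $\delta<1/r_2^2$, hence $r_1>r_2$.
Using $\alpha_1\geq\delta+1/r_2$ and $\delta>1/r_1^2$, we reach the contradiction
\[
0>\delta+\alpha_1-\frac4{r_1^2}-\frac1{r_2^2}
>\frac1{r_2}-\frac1{r_2^2}-\frac2{r_1^2}
\geq\frac1{2r_2}-\frac2{(r_2+1)^2}\geq0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:one curve}
Let $f\colon X\to Z$ be a flipping contraction from a $\Q$-factorial admissible threefold to a good germ.
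If the exceptional curve $C$ is irreducible, then the flip of $f$ exists.
\end{prop}

\begin{proof}
Assumption \ref{assump:germ} holds.
If $C$ lies in two components of $X_0$, then it is their intersection by Lemma \ref{lem:basic} (3), and Lemma \ref{lem:pencil} applies.
So let $S$ be the only component containing $C$, and put $T:=f(S)$ and $\Gamma:=f(\Gamma_S)$.
We verify (a) and (b) of Theorem \ref{thm:criterion}.

Since $H^1(S,\sO_S)=0$, the singularity $T$ is rational, hence $\Q$-factorial.
By (G1), the pair $(T,\Gamma)$ is plt, so $\Gamma$ is empty or irreducible.
Every other component of $X_0$ meets $C$, and therefore meets $S$ along a curve.
We are left with two cases.
\begin{itemize}
\item[(i)] $X_0=S$. Then $T$ is cyclic by Lemma \ref{lem:chain}.
\item[(ii)] $X_0=S\cup S'$. Then $S'$ is finite over $Z$, so it maps isomorphically onto the second component $T'$ of $Z_0$, and $(T',\Gamma)$ is also plt.
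\end{itemize}

For (a), we use Proposition \ref{prop:normal form} (3).
The kernel of the surjection $\sO_X(-mK_X)|_{X_0}\to\sO_S(-m(K_S+\Gamma_S))$ is zero or supported on the affine scheme $S'$.
The target has no $H^1$ by (S3), as $-(m+1)(K_S+\Gamma_S)+\Gamma_S$ is ample.
Hence $H^1(X,\sO_X(-mK_X))=0$ by Nakayama's lemma.

For (b), let $\sF$ be a vector bundle on the punctured spectrum of $Z_0$, and write $T=\Spec k[[x,y]]^{\mu_n}$.
The punctured plane is a $\mu_n$-torsor over the punctured spectrum of $T$.
So the restriction of $\sF$ corresponds to a graded reflexive $k[[x,y]]$-module $F$.
Such a module is free, and any homogeneous basis splits the bundle (cf.\,\cite{Her}).
This settles (i).

In case (ii), let $\sF_\gamma$ be the fiber of $\sF$ at the generic point $\gamma$ of $\Gamma$.
We need splittings on $T$ and $T'$ that induce the same decomposition of $\sF_\gamma$, for then they glue.
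Take $\Gamma=\{x=0\}$ and $\deg y=1$, and put $\overline F:=F/xF$.
The lattices $(y^j\overline F)^{\mu_n}$, $j\in\Z$, form a periodic chain in the $k(\gamma)$-vector space $\sF_\gamma$.
A decomposition of $\sF_\gamma$ into lines that splits all these lattices comes from a homogeneous basis of $\overline F$, and this basis lifts to $F$.
The component $T'$ gives a second periodic chain.
Any two such chains are split by a common decomposition into lines; this is the affine Bruhat decomposition (\cite{GI}, \cite[Section 6.9]{AB}).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In this section, we first treat contractions, termination and flips over $\Lambda$, and then pass to a Dedekind base.

\begin{prop}\label{prop:lifting}\textup{(cf.\,\cite[Theorem 2.3]{Kaw94}, \cite[Section 5]{TY})}
Let $X$ be admissible and projective over an affine $\Lambda$-scheme of finite type.
Let $L$ be a nef Cartier divisor such that $L-K_X$ is ample.
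For sufficiently divisible $m>0$, the map $H^0(X,mL)\to H^0(W,mL)$ is surjective when $W$ is $X_0$ or one of its components, and $mL$ has no base point on $X_0$.
\end{prop}

\begin{proof}
Let $S$ be a component and let $0<\varepsilon\ll1$.
By (S3) for the boundary $(1-\varepsilon)\Gamma_S$, the divisor $L|_S$ is semiample.
Let $g\colon S\to T$ be the contraction that it defines.
Then $-(K_S+\Gamma_S)$ is $g$-ample.

We claim that $R^1g_*\sO_S(-\Gamma)=0$ for every reduced divisor $0\leq\Gamma\leq\Gamma_S$.
Put $\Delta:=(1-\varepsilon)(\Gamma_S-\Gamma)$.
If $\dim T\geq1$, the claim is (S3) for $(S,\Delta)$.
If $T$ is a point, it follows from (S4) for $(S,\Gamma+\Delta)$.
By Serre vanishing on $T$, we get $H^1(S,mL-\Gamma)=0$.

Number the components $S_1,S_2,\ldots$ in any order, and put $W_j:=S_1\cup\cdots\cup S_j$.
The kernel of $\sO_{W_j}\to\sO_{W_{j-1}}$ is $\sO_{S_j}(-\Gamma)$ with $\Gamma=(S_j\cap W_{j-1})_{\mathrm{red}}$.
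This is clear at snc points.
At the other points there are at most two components, and it follows from $(S_2)$ for $X_0$.
Hence $H^1(X_0,mL)=0$, and $H^0(X_0,mL)\to H^0(S_1,mL)$ is surjective.
Multiplication by $t$ is thus surjective on the finitely generated module $H^1(X,mL)$, and so it is injective.
Therefore $H^0(X,mL)\to H^0(X_0,mL)$ is surjective, and the assertions follow.
\end{proof}

\begin{cor}\label{cor:target}
Let $f\colon X\to Z$ be a projective birational morphism of quasi-projective threefolds.
If $X$ is admissible and $-K_X$ is $f$-ample, then $Z$ is good.
\end{cor}

\begin{proof}
The generic fiber is regular by Castelnuovo's criterion.
Proposition \ref{prop:lifting} with $L=0$ gives $\sO_{Z_0}=f_*\sO_{X_0}$ and $\sO_{f(S)}=f_*\sO_S$.
So $Z_0$ is reduced and has normal components.
The scheme $X_0$ is seminormal, being $(S_2)$ and at worst nodal in codimension one.
Hence $Z_0$ is seminormal.
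The $(S_2)$-ification of $Z_0$ is finite, and is an isomorphism outside finitely many closed points.
By (G3), it has only one point over each of these.
By seminormality, it is an isomorphism.
\end{proof}

The next argument is Shokurov's special termination (cf.\,\cite{Fuj}).

\begin{prop}\label{prop:termination}
There is no infinite sequence of flips between admissible threefolds.
\end{prop}

\begin{proof}
For one flip, let $S$ be a component of the closed fiber and let $S^+$ be its transform.
By (G1) for these surfaces, we have
\begin{equation}\label{eq:monotone}
a(E,S,\Gamma_S)\leq a(E,S^+,\Gamma_{S^+}).
\end{equation}
The inequality is strict if the center of $E$ lies on a flipping curve in $S$ or on a flipped curve in $S^+$.
In particular, a flipped curve is never a double curve.
So after finitely many steps, no flipping curve is a double curve either, and the double curves of all the models are identified.

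Let $\gamma\subset S$ be a double curve and let $P\in\gamma$.
The coefficient of $P$ in $\Diff_\gamma(\Gamma_S-\gamma)$ is $-a(E,S,\Gamma_S)$, where $E$ is the curve over $P$ that meets the strict transform of $\gamma$ on a sufficiently high log resolution.
These coefficients lie in the well-ordered set $\{1-1/n\mid n\geq1\}\cup\{1\}$, and only finitely many are non-zero.
By \eqref{eq:monotone}, they stabilize.
From then on, the flipping curves avoid the double curves, and hence so do the flipped curves.

Finally, count the divisors with negative discrepancy over the klt surfaces $S\setminus\Gamma_S$.
This number is finite.
By \eqref{eq:monotone}, it drops at each remaining step, because a flipped curve is counted for $S$ but not for $S^+$.
\end{proof}

\begin{thm}\label{thm:flip}
Let $f\colon X\to Z$ be a flipping contraction of quasi-projective threefolds, where $X$ is admissible.
Then the flip of $f$ exists.
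\end{thm}

\begin{proof}
By Corollary \ref{cor:target} and completion, we may assume that $Z$ is a good germ and that every closed point of $X$ lies on a flipping curve.
If a flipping curve $C\subset S$ passes through a normal point of $X_0$, then $K_S\cdot C\leq K_X\cdot C<0$.
Also $f(S)$ is rational, since $H^1(S,\sO_S)=0$.
By Lemma \ref{lem:chain} (1) and Proposition \ref{prop:normal form}, the completed local rings of $X$ are therefore regular or standard.
Lemma \ref{lem:factorial} gives a small modification $Y\to X$ with $Y$ $\Q$-factorial.
It is crepant and is an isomorphism over the regular locus, so $(Y,Y_0)$ is dlt.
Thus $Y$ is admissible by Lemma \ref{lem:small}.

Suppose that $K_Y\cdot C<0$ for an exceptional curve $C$ of $Y\to Z$.
By Lemma \ref{lem:algebraize} (1), there is a Cartier divisor with degree zero on $C$ and positive degree on the other exceptional curves.
By (G2), it defines a contraction $Y\to Y'$ of $C$ alone, and $Y'$ is good by Lemma \ref{lem:small}.
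After completing $Y'$ at the image of $C$, the scheme $Y$ remains admissible.
It also remains $\Q$-factorial, by Lemma \ref{lem:algebraize} (2).
So the flip $Y^+\to Y'$ exists by Proposition \ref{prop:one curve}.

The pair $(Y^+,Y_0^+)$ is dlt by (G1).
For a divisor $D$ on $Y$, choose $c\in\Q$ with $(D+cK_Y)\cdot C=0$.
Then a multiple of $D+cK_Y$ descends to $Y'$ by (G2), and hence $Y^+$ is $\Q$-factorial.
By Lemma \ref{lem:small}, $Y^+$ is admissible, and we can repeat the argument with $Y^+$.

By Proposition \ref{prop:termination}, we arrive at a small modification of $Z$ whose canonical divisor is nef.
This divisor is semiample by (G2), so $\bigoplus_{m\geq0}\sO_Z(mK_Z)$ is finitely generated.
\end{proof}

Now let $V$ be an excellent Dedekind scheme.
For a closed point $s\in V$, a \emph{test ring at $s$} is a complete discrete valuation ring $\Lambda$ with algebraically closed residue field that dominates $\sO_{V,s}$ with ramification index one.
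Test rings exist by \cite[Theorem 29.1]{Mat}.

\begin{assump}\label{assump:global}\textup{(cf.\,\cite[1.1]{Kaw94}, \cite[Assumption 5.1]{TY})}
$X$ is a normal integral scheme, flat and quasi-projective over $V$ of relative dimension two, with smooth generic fiber.
For each closed point $s\in V$, the following hold.
\begin{enumerate}
\item $X_s$ is geometrically reduced and $(S_2)$.
\item The irreducible components of $X_s$ are geometrically normal and $\Q$-Cartier.
\item $(X,X_s)$ is dlt, and so is its base change to every test ring at $s$.
\end{enumerate}
\end{assump}

\begin{rmk}
Strictly semi-stable schemes are regular and satisfy Assumption \ref{assump:global}.
Under this assumption, $X_\Lambda$ is admissible for every test ring $\Lambda$.
So all $\sO_X(mK_{X/V})$ are Cohen--Macaulay by Proposition \ref{prop:normal form}.
In \cite{TY}, the components of $X_s$ are also required to be geometrically irreducible.
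We do not need this condition.
If it holds, it persists through the MMP, since each component of a later closed fiber is birational to one of the original components.
\end{rmk}

\begin{prop}\label{prop:cone}\textup{(cf.\,\cite[Theorems 1.3 and 2.3]{Kaw94})}
Let $X$ satisfy Assumption \ref{assump:global} and be projective over a quasi-projective $V$-scheme $B$.
\begin{enumerate}
\item For a relatively ample $\Q$-divisor $H$, the cone $\NE(X/B)$ is generated by its part where $K_{X/V}+H\geq0$ and finitely many curves.
\item A relatively nef Cartier divisor $L$ with $L-K_{X/V}$ relatively ample is semiample over $B$.
\end{enumerate}
\end{prop}

\begin{proof}
The space $N_1(X/B)$ has finite dimension, and Kleiman's criterion holds (\cite[IV, \S4]{Kle}, \cite[Section 3]{Kee}).
The closed cone $\NE(X/B)$ is generated by the images of the relative cones of the components of the geometric fibers of $X\to V$.
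We apply (S5) to each of these surfaces.
Only finitely many fibers are singular, and they contribute finitely many curves.
From the smooth fibers, we need only curves $C$ with $H\cdot C<-K_{X/V}\cdot C\leq3$.
Their classes are lattice points in a compact part of $\NE(X/B)$, so they are finite in number.
This proves (1).

For (2), each point of $X$ lies outside the relative base locus of some multiple of $L$.
After flat base change, this follows from (S3) on the generic fiber and from Proposition \ref{prop:lifting} on a closed fiber.
Since $X$ is Noetherian, one multiple works for all points.
\end{proof}

\begin{thm}\label{thm:main'}\textup{(Theorem \ref{thm:main})}
Let $X$ be a $\Q$-factorial scheme that satisfies Assumption \ref{assump:global} and is projective over a quasi-projective $V$-scheme $B$.
Then a $K_{X/V}$-MMP over $B$ can be run with any choice of extremal rays.
It preserves Assumption \ref{assump:global}, and it ends with a minimal model or a Mori fiber space.
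\end{thm}

\begin{proof}
Suppose that $K_{X/V}$ is not nef over $B$.
By Proposition \ref{prop:cone}, there is a negative extremal ray, and every such ray has a contraction $f\colon X\to Z$.
If $f$ is not birational, it is a Mori fiber space.
If $f$ is divisorial, we put $X':=Z$.
If $f$ is small, it contracts finitely many curves in closed fibers.
Its flip $X'$ exists by Theorem \ref{thm:flip}, since finite generation descends from test rings.
By Proposition \ref{prop:cone} (2) over $Z$, a multiple of each $f$-numerically trivial divisor descends to $Z$.
As usual \cite[3.36 and 3.37]{KM98}, it follows that $X'$ is $\Q$-factorial, and that the Picard number drops under a divisorial contraction and is unchanged by a flip.

We check Assumption \ref{assump:global} for $X'$.
Its geometric generic fiber is obtained from that of $X$ by contracting disjoint $(-1)$-curves, so it is smooth.
Each closed fiber $X'_s$ is $(S_1)$ and generically smooth, hence geometrically reduced.
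Thus $X'_\Lambda$ is normal for every test ring $\Lambda$ at $s$.
Condition (3) follows from (G1), applied over $V$ and over $\Lambda$.
By Corollary \ref{cor:target} and Lemma \ref{lem:small}, $X'_\Lambda$ is good, and (1) follows.

For (2), let $S'$ be a component of $X'_s$.
Its geometric components are normal, and it remains to see that they are disjoint.
Otherwise two of them meet along a curve, by (G3), because $S'$ is $\Q$-Cartier.
This curve is the center of a divisor with discrepancy $-1$.
By (G1), $X'_\Lambda$ is isomorphic to $X_\Lambda$ at its generic point, contrary to (2) for $X$.

It remains to exclude an infinite sequence of flips.
A smooth fiber contains no flipping curve.
Otherwise the corresponding fiber of $Z$ would be smooth, by Corollary \ref{cor:target} and Castelnuovo's criterion, and $K_{Z/V}$ would be Cartier along it.
So flips change only the finitely many singular fibers, and infinitely many of them would occur over one point $s$.
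After base change to a test ring at $s$, this contradicts Proposition \ref{prop:termination}.
\end{proof}

\end{document}
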